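\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\dghdyn}{d_{\mathrm{GH}}^{\mathrm{dyn}}}
\newcommand{\ddyn}{d_{\mathtt{dyn}}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Rot}{\mathrm{Rot}}
\newcommand{\Orth}{\mathbf{O}(2)}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{Constant-factor Approximation of the Gromov-Hausdorff Distance for Static and Dynamic Point Clouds in $\R^3$}
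\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stability of persistent homology for metric data is expressed through the Gromov-Hausdorff distance and, for time-evolving data, through its extensions to dynamic metric spaces (DMSs). These distances are NP-hard to compute. They are usually replaced by lower bounds which can be arbitrarily far from the true value.

In this paper we give a deterministic polynomial time algorithm that approximates the Gromov-Hausdorff distance between \emph{arbitrary} finite subsets of $\R^3$ within an absolute constant factor. Such algorithms were previously known for the line and the plane. The algorithm also applies to dynamic point clouds in $\R^3$: if the interpoint distances of one of the two clouds stay within a factor $L$ of their initial values, it finds a single correspondence whose distortion over all times is within a factor $O(L^3)$ of the optimum. Some hypothesis on the motion is necessary: without one, approximation within any constant is NP-hard, already for points moving on a line.
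\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Comparing static and dynamic metric data.} The Gromov-Hausdorff distance $\dgh$ is the standard against which signatures of metric data are proved to be stable \cite{CCGMO}. In order to compare flocks, swarms and other moving configurations, Kim and M\'emoli extended it to two distances $\ddyn$ and $\dghdyn$ between dynamic metric spaces (DMSs) \cite{KM17,KM}. Both ask for one correspondence that works at all times, and both inherit the NP-hardness of $\dgh$ \cite{AFNSW,Schmiedl}. The remedy proposed in \cite{KM} is spatiotemporal persistent homology, which yields lower bounds for $\ddyn$ in polynomial time.

\paragraph{Lack of an approximation guarantee.} These lower bounds can certify that two data sets differ, but not that they are similar. For instance, the subsets $\{0,1,2,4\}$ and $\{0,1,3,4\}$ of $\R$ are not isometric, yet they have the same Rips barcodes in every degree. The associated constant DMSs therefore have isomorphic spatiotemporal persistence modules. One would like to estimate the distances themselves, at least for points in three-dimensional space.

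Even for static clouds little is known. Majhi, Vitter and Wenk obtained the factor $5/4$ on the line \cite{MVW}, and Majhi recently obtained a constant factor in the plane \cite{Majhi}. To our knowledge, no constant factor was known in $\R^3$, and none was known for the dynamic distances.

\paragraph{Why rigid alignment is not enough.} A correspondence of distortion $\eps$ between clouds that are thick in every direction is within $O(\eps)$ of an isometry \cite{ATV}. For general clouds of diameter $D$ the error can be of order $\sqrt{\eps D}$ \cite{ATV,Memoli}. Thin clouds are flexible: near a plane, many small parts can be reflected independently, and near a line, the cross-sections can be rotated by an angle which varies along the line. In $\R^3$ both phenomena occur together, and they interact across many scales.

\paragraph{Contributions.} We call a dynamic point cloud \emph{$L$-coherent} if each interpoint distance stays within a factor $L$ of its value at time $0$. We prove the following.
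\begin{itemize}
\item[(a)] Between dynamic point clouds in $\R^3$, one of which is $L$-coherent, $\dghdyn$ can be approximated within $O(L^3)$ in polynomial time (Theorem \ref{thm:main}). For bounded speeds the same holds for $\ddyn$ (Corollary \ref{cor:ddyn}).
\item[(b)] In particular, $\dgh$ between arbitrary finite subsets of $\R^3$ can be approximated within an absolute constant in polynomial time (Corollary \ref{cor:static}).
\item[(c)] Without coherence no constant factor is possible for either dynamic distance, even on the line, unless $\mathrm{P}=\mathrm{NP}$ (Theorem \ref{thm:hard}).
\end{itemize}
The factors in (a) and (b) do not depend on the number of points, the number of time steps, or the spread or thickness of the clouds.

The proof rests on a description of the approximate symmetries of a cloud in $\R^3$. After one axis is aligned, every point either has at most four essentially different possible partners, or lies in a slab which can only move rigidly, by an element of $\Orth$. The constraints among such slabs are captured, up to a constant factor, by an outerplanar graph. The remaining constraints can be relaxed, again up to a constant factor, to cosets in groups of bounded order. These two parts are solved by dynamic programming and by computational group theory, respectively.

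\paragraph{Other related work.} Algorithms for $\dgh$ on trees and ultrametric spaces are given in \cite{AFNSW,TW,MSW}. Related distortion problems are studied in \cite{HP,BGP}, and further invariants of DMSs in \cite{BGMRX}.

Several of our tools are classical. The systems of Section \ref{sec:systems} are a metric version of pebble games \cite{Immerman}. Our use of cosets follows the isomorphism test for graphs with bounded color classes \cite{Babai,FHL}. The first half of the proof of Lemma \ref{lem:wheel} is a standard rigidity estimate (cf.\ \cite{ATV}), and the second half adapts the Steiner point \cite{Schneider}. The max-min formula used for Lemma \ref{lem:fold} comes from the lattice version of the Stone-Weierstrass theorem (cf.\ \cite{BP}). Theorem \ref{thm:hard} combines the linear encoding of Label Cover from \cite{ABSS} with parity gadgets in the spirit of \cite{CFI}.

\paragraph{Organization.} Section \ref{sec:dms} recalls the distances between DMSs, and Section \ref{sec:tools} collects two combinatorial tools. Section \ref{sec:theorems} states the main results. Section \ref{sec:algorithm} describes the algorithm together with the lemmas on which it rests. The proofs are in Section \ref{sec:details}.

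\section{Dynamic point clouds and their distances}\label{sec:dms}

\subsection{Definition of dynamic point clouds}

A \emph{dynamic point cloud} $X(\cdot)$ in $\R^d$ consists of a non-empty finite set $X$ and a continuous trajectory $x(\cdot):\R\to\R^d$ for each $x\in X$. We regard it as a DMS via $d_X(t)(x,x'):=\abs{x(t)-x'(t)}$. As inputs to an algorithm, trajectories are piecewise linear, have finitely many rational breakpoints, and are constant outside a bounded interval. Running times refer to the bit length of the input.

\begin{definition}[Coherence] Let $L\geq1$. We call $X(\cdot)$ \emph{$L$-coherent} if
\[L^{-1}\, d_X(0)\leq d_X(t)\leq L\, d_X(0)\quad\mbox{for all }t\in\R.\]
We call it \emph{$l$-Lipschitz} if every function $t\mapsto d_X(t)(x,x')$ is $l$-Lipschitz.
\end{definition}

Static and rigidly moving clouds are $1$-coherent. A sample of a body undergoing $L$-bilipschitz deformations is $L$-coherent.

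\subsection{The distances $\dghdyn$ and $\ddyn$}

A \emph{correspondence} is a set $R\subset X\times Y$ which projects onto both factors. For any set $R\subset X\times Y$, let
\[\dis(R):=\sup_{t\in\R}\ \max_{(x,y),(x',y')\in R}\abs{d_X(t)(x,x')-d_Y(t)(y,y')}.\]

\begin{definition}[{\cite[Section 2]{KM}}] The distance $\dghdyn(X(\cdot),Y(\cdot))$ is the minimum of $\dis(R)$ over all correspondences. The distance $\ddyn(X(\cdot),Y(\cdot))$ is the infimum of those $\eps\geq 0$ for which some correspondence $R$ satisfies
\[\min_{\abs{t'-t}\leq\eps}d_X(t')(x,x')\leq d_Y(t)(y,y')+2\eps,\qquad \min_{\abs{t'-t}\leq\eps}d_Y(t')(y,y')\leq d_X(t)(x,x')+2\eps\]
for all $t\in\R$ and $(x,y),(x',y')\in R$.
\end{definition}

For static clouds, $\dghdyn=2\,\ddyn=2\,\dgh$. For $l$-Lipschitz clouds, taking the minimum over $\abs{t'-t}\leq \eps$ lowers a distance by at most $l\eps$. Hence
\begin{equation}\label{eq:compare}
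2\,\ddyn\leq\dghdyn\leq(2+l)\,\ddyn.
\end{equation}

\section{Back-and-forth systems and coset constraints}\label{sec:tools}

\subsection{Back-and-forth systems}\label{sec:systems}

Let $P(\cdot)$ and $Q(\cdot)$ be dynamic point clouds, each with a real-valued function $s$ on its points. A set or sequence of pairs in $P\times Q$ is \emph{$\lambda$-good} if its distortion is at most $\lambda$ and $\abs{s(x)-s(y)}\leq\lambda$ for each of its pairs $(x,y)$.

\begin{definition}[$\lambda$-systems] A \emph{$\lambda$-system} from $P$ to $Q$ is a non-empty set $F$ of $\lambda$-good sequences of at most five pairs such that:
\begin{enumerate}[label=(\roman*)]
\item $F$ is closed under deleting and permuting terms;
\item a member of $F$ with fewer than five terms can be extended in $F$ by a pair with any prescribed first entry, and also by a pair with any prescribed second entry.
\end{enumerate}
The \emph{pairs of $F$} are its members of length one. For tuples $\bar x$ in $P$ and $\bar y$ in $Q$, we write $\bar x\approx_\lambda\bar y$ if the sequence $((x_i,y_i))_i$ belongs to some $\lambda$-system.
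\end{definition}

\begin{remark}\label{rem:systems} We will use the following facts without comment.
\begin{enumerate}[label=(\roman*)]
\item The sequences of at most five pairs from a $\lambda$-good correspondence form a $\lambda$-system.
\item A union of $\lambda$-systems is a $\lambda$-system, so $\approx_\lambda$ has the extension property.
\item Systems can be reversed, and composed as relations between tuples. In particular, $\bar x\approx_\lambda\bar y\approx_{\lambda'}\bar z$ implies $\bar x\approx_{\lambda+\lambda'}\bar z$.
\item The largest $\lambda$-system whose pairs lie in a given subset of $P\times Q$, if there is one, can be computed in polynomial time. Start with all $\lambda$-good sequences of at most five such pairs, and repeatedly delete any sequence at which one of the two conditions fails.
\end{enumerate}
\end{remark}

\subsection{Coset constraints}

A non-empty subset of a group is a coset of a subgroup if and only if it is closed under $(\alpha,\beta,\gamma)\mapsto\alpha\beta^{-1}\gamma$. The smallest coset $[\Sigma]$ containing a non-empty set $\Sigma$ consists of the alternating products $\sigma_0\sigma_1^{-1}\sigma_2\cdots\sigma_{2k-1}^{-1}\sigma_{2k}$ of elements of $\Sigma$. If $[\Sigma]$ has $N$ elements, then $k\leq N$ suffices.

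\begin{theorem}[\cite{FV}, based on \cite{Babai,FHL}]\label{thm:coset} Fix a finite group $\Gamma$. Suppose we are given variables ranging over $\Gamma$, and constraints each of which requires a pair of variables to lie in a given coset in $\Gamma\times \Gamma$. In polynomial time one can find a solution or decide that there is none.
\end{theorem}

\section{Approximation theorems for dynamic point clouds}\label{sec:theorems}

\subsection{Approximation theorems}

\begin{theorem}[Approximation of $\dghdyn$ in $\R^3$]\label{thm:main} There are an absolute constant $C$ and a deterministic polynomial time algorithm with the following property. Given dynamic point clouds $X(\cdot),Y(\cdot)$ in $\R^3$ and a rational $L\geq1$ such that $X(\cdot)$ is $L$-coherent, it returns a correspondence $R$ with
\[\dis(R)\leq C L^3\cdot\dghdyn(X(\cdot),Y(\cdot)).\]
\end{theorem}

Nothing is assumed about $Y(\cdot)$. By (\ref{eq:compare}) we obtain:

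\begin{corollary}[Approximation of $\ddyn$]\label{cor:ddyn} If moreover both clouds are $l$-Lipschitz, then
\[\ddyn(X(\cdot),Y(\cdot))\leq\tfrac12\,\dis(R)\leq CL^3\left(1+\tfrac l2\right)\ddyn(X(\cdot),Y(\cdot)).\]
\end{corollary}

The coherence hypothesis cannot be dropped:

\begin{theorem}[Hardness for unrestricted motion]\label{thm:hard} For every constant $c\geq1$, it is NP-hard to approximate $\dghdyn$ or $\ddyn$ within the factor $c$ for $1$-Lipschitz dynamic point clouds in $\R$.
\end{theorem}

\subsection{Relationship with the static Gromov-Hausdorff distance}

Applying Theorem \ref{thm:main} to constant DMSs, for which $L=1$, gives:

\begin{corollary}[Approximation of $\dgh$ in $\R^3$]\label{cor:static} The Gromov-Hausdorff distance between finite subsets of $\R^3$ with rational coordinates can be approximated within the factor $C$ in deterministic polynomial time.
\end{corollary}

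\begin{remark} For two finite time series of point clouds in $\R^3$, Corollary \ref{cor:static} also approximates the maximum and every $L^p$-mean of the instantaneous distances $\dgh(X(t),Y(t))$, with no hypothesis on the motion. These are the weak distances of \cite[Section 2.3]{KM}. Thus the hardness in Theorem \ref{thm:hard} comes from requiring one correspondence for all times.
\end{remark}

\section{Computing a correspondence of small distortion}\label{sec:algorithm}

\subsection{Aligning one axis}

We write $\abs{x-x'}$ for the distance at time $0$. For each of the two clouds we choose orthonormal coordinates, and denote the position of a point $z$ at time $0$ by $(s(z),w(z))\in\R\times\R^2$. The function $s$ is the one used in Section \ref{sec:systems}. In Section \ref{sec:reduction} we reduce Theorem \ref{thm:main} to the following statement.

\begin{proposition}\label{prop:main} Suppose that $X(\cdot)$ is $L$-coherent and that, in the given coordinates, there exists a $1$-good correspondence $R^*$. Then a correspondence of distortion $O(L^3)$ can be computed in polynomial time.
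\end{proposition}

We assume these hypotheses from here through Section \ref{sec:correct}. The algorithm does not know $R^*$. It uses four absolute constants $\lambda_1,\lambda_2,W_0,\lambda_3$, chosen in this order. The notation $O(\cdot)$ hides absolute constants, and $O_\lambda(\cdot)$ hides constants depending only on $\lambda$.

If $\{(x,y),(x',y')\}$ is $\lambda$-good, then expanding the squared distances gives
\begin{equation}\label{eq:squares}
\abs{\,\abs{w(x)-w(x')}^2-\abs{w(y)-w(y')}^2}\leq6\lambda\,(\abs{x-x'}+\lambda).
\end{equation}

\paragraph{The local scale.} For $x\in X$, let $S(x,r):=\{p\in X:\abs{s(p)-s(x)}\leq r\}$. Let $W(x)$ be the largest $W\in\{1,16,16^2,\ldots\}$ with $\mathrm{diam}\ w(S(x,W))\geq W$, and let $W(x):=1$ if there is none. By maximality,
\begin{equation}\label{eq:growth}
\abs{w(p)-w(x)}\leq16\max\big(W(x),\abs{s(p)-s(x)}\big)\quad\mbox{for all }p\in X.
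\end{equation}

\begin{definition}[Round and flat points] A point $x\in X$ is \emph{flat} if $W(x)<W_0$, or if $w(S(x,3W(x)))$ lies in a strip of width $W(x)/100$. Otherwise it is \emph{round}.
\end{definition}

\subsection{Round points and wheels}

Scan the round points in order of non-increasing $W$. Select a point if it lies in no slab $S(v,W(v))$ of a previously selected point $v$. The selected points are called \emph{wheels}. Put $W_v:=W(v)$ and $s_v:=s(v)$. Every round point lies in some $S(v,W_v)$, and distinct wheels satisfy $\abs{s_u-s_v}>\max(W_u,W_v)$. For wheels $u,v$ and a point $z$ of either cloud, let
\[\rho_v(z):=1+\frac{\abs{s(z)-s_v}}{W_v},\qquad\delta_{uv}:=\frac{\abs{s_u-s_v}}{W_uW_v}.\]

\begin{lemma}[Rigidity of wheels]\label{lem:wheel} For each wheel $v$ one can compute a triple $\bar p=(p_1,p_2,p_3)$ in $S(v,3W_v)$, rational \emph{centers} $c_v^X,c_v^Y\in\R^2$, and a rational matrix $G_v(\bar q)\in\Orth$ for each $\bar q\in Y^3$, with the following properties. Write $w_v(z):=w(z)-c_v^P$ for $z\in P$, where $P\in\{X,Y\}$.
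\begin{enumerate}[label=(\roman*)]
\item On $S(v,3W_v)$ we have $\abs{w_v}=O(W_v)$. The matrix $M_v$ with columns $w(p_2)-w(p_1)$ and $w(p_3)-w(p_1)$ satisfies $\norm{M_v^{-1}}=O(1/W_v)$.
\item If $\bar p\approx_\lambda\bar q$, and the pairs $(p_i,q_i)$ together with $(x,y)$ form a $\lambda$-good set, then
\[\abs{w_v(y)-G_v(\bar q)\,w_v(x)}=O_\lambda(\rho_v(x)).\]
\end{enumerate}
The implied constants do not depend on $W_0$.
\end{lemma}

\begin{definition}[Admissible matrices] Let $P,Q\in\{X,Y\}$. A matrix $G\in\Orth$ is \emph{$\lambda$-admissible at $v$ from $P$ to $Q$} if there is a $\lambda$-system from $P$ to $Q$ all of whose pairs $(x,y)$ satisfy $\abs{w_v(y)-Gw_v(x)}\leq\lambda\rho_v(x)$.
\end{definition}

Admissibility can be tested in polynomial time. Let $U_v$ be the set of those $G_v(\bar q)$ which are $\lambda_1$-admissible at $v$ from $X$ to $Y$, where $\lambda_1$ is given by the next lemma.

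\begin{lemma}\label{lem:true} For a constant $\lambda_1\geq 1$ independent of $W_0$, there are $G_v^*\in U_v$ such that $\abs{w_v(y)-G_v^*w_v(x)}\leq\lambda_1\rho_v(x)$ for all $(x,y)\in R^*$, and $\norm{G_u^*-G_v^*}\leq\lambda_1\delta_{uv}$ for all wheels $u,v$.
\end{lemma}

Across a $\lambda$-good pair, $\rho_v$ changes by a factor of at most $1+\lambda$. Hence inverses and composites of $\lambda$-admissible matrices are $O_\lambda(1)$-admissible. We fix an integer $\lambda_2\geq\lambda_1$ such that every composite of at most five $\lambda_1$-admissible matrices and their inverses is $\lambda_2$-admissible.

\subsection{Flat points and packets}

\begin{lemma}[Four positions]\label{lem:flat} For every integer $\lambda\geq1$ and every sufficiently large $W_0$, there is $A=A(\lambda,W_0)$ with the following property. If $x$ is flat, then among any five points $x'\in X$ with $x\approx_\lambda x'$, two are within distance $A$ of each other.
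\end{lemma}

Put $\mu:=\lambda_2+1$. We fix $W_0\geq400\mu$ so large that Lemma \ref{lem:flat} applies with $\lambda=4\mu$.

\begin{lemma}[Packets]\label{lem:packet} For each flat $x$ one can compute tuples $\bar x=(x_1,\ldots,x_j)$ in $X$ and $\bar y=(y_1,\ldots,y_j)$ in $Y$, with $j\leq4$ and $x_1=x$, such that:
\begin{enumerate}[label=(\roman*)]
\item $\bar x\approx_1\bar y$, and $x\approx_{3\mu}x_i$ for all $i$;
\item if $\bar x\approx_{\lambda_2}\bar z$ with $\bar z$ in $X$, then $\max_i\abs{z_i-x_{\pi(i)}}=O(1)$ for some permutation $\pi$;
\item if $\bar x\approx_{\lambda_2}\bar z$ with $\bar z$ in $Y$, then $\max_i\abs{z_i-y_{\pi(i)}}=O(1)$ for some permutation $\pi$.
\end{enumerate}
\end{lemma}

We call $(\bar x,\bar y)$ the \emph{packet} of $x$. Its \emph{centered vectors} are
\[a_i:=w(x_i)-\frac1j\sum_{k}w(x_k),\qquad b_i:=w(y_i)-\frac1j\sum_kw(y_k).\]
By (i), $\rho_v(x_i)$ and $\rho_v(x)$ differ by a factor of at most $2$. A wheel $v$ is \emph{pinned} if the packet of some flat $x$ has a centered vector with $\abs{a_i}>32W_0\,\rho_v(x)$. Let $\Rot(\theta)$ denote the rotation by the angle $\theta$.

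\begin{lemma}[Pinned wheels]\label{lem:pin} Let $v$ be pinned, and let $T$ be a rotation which is $\lambda_2$-admissible at $v$ from $X$ to $X$. Then $T=\sgn(T)\,\Rot(\theta)$ with $\sgn(T)\in\{\pm1\}$ and $\abs\theta<0.04$. Moreover, for the packet of \emph{every} flat $x$,
\[\max_i\abs{Ta_i-\sgn(T)\,a_i}=O(\rho_v(x)).\]
\end{lemma}

\subsection{The graph of wheels}

\begin{lemma}[Outerplanar spanner]\label{lem:spanner} One can compute an outerplanar graph on the set of wheels such that, with edge lengths $\delta$, any two wheels $u,v$ are joined by a path of length at most $4\delta_{uv}$.
\end{lemma}

Delete from this graph the edges with $\lambda_1\delta_{uv}\geq2$, and let $\mathcal{C}$ be a connected component of what remains. A \emph{section} over $\mathcal C$ is a choice of $G_v\in U_v$ for each $v\in\mathcal C$ such that $\norm{G_u-G_v}\leq\lambda_1\delta_{uv}$ on every edge of $\mathcal C$. Outerplanar graphs have treewidth at most two. Dynamic programming therefore finds, in polynomial time, a section with prescribed values at two given wheels whenever one exists.

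A rot ation and a reflection are at distance $2$ in the operator norm. Hence all matrices of a section have the same determinant $o\in\{\pm1\}$. We call such an $o$ \emph{available} for $\mathcal{C}$, and for each available $o$ we fix one section $(A_v^o)_{v\in\mathcal C}$. A \emph{twist} is a family of rotations
\[\varphi(v)=(A_v^o)^{-1}G_v,\qquad v\in\mathcal C,\]
where $(G_v)$ is a section of determinant $o$. For pinned $u,v\in\mathcal C$, possibly equal, let $H_{uv}\subset\{\pm1\}^2$ be the subgroup generated by the pairs $(\sgn\,\varphi(u),\sgn\,\varphi(v))$, as $\varphi$ ranges over all twists. This subgroup, and twists realizing its generators, can be computed in polynomial time.

The next lemma shows that exponentially many sign patterns can be realized without any accumulation of errors.

\begin{lemma}[Folding]\label{lem:fold} Let signs $\sigma_v$ be given at the pinned wheels of $\mathcal C$, with $(\sigma_u,\sigma_v)\in H_{uv}$ for all pinned $u,v$. Then one can compute rotations $(T_v)_{v\in\mathcal C}$ such that:
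\begin{enumerate}[label=(\roman*)]
\item $T_v$ or $T_v^{-1}$ is a product of at most two values of twists at $v$;
\item $\norm{T_u-T_v}=O(\delta_{uv})$ on every edge of $\mathcal C$;
\item $\sgn(T_v)=\sigma_v$ for every pinned $v$.
\end{enumerate}
\end{lemma}

\subsection{The algorithm}\label{sec:steps}

\paragraph{Step 1.} Compute the wheels, packets, sections $A^o$ and groups $H_{uv}$.

\paragraph{Step 2.} For each flat $x$, introduce a variable $\pi_x$ ranging over the permutations of the indices of its packet. For each pinned $v$, introduce a variable $E_v$ ranging over $\Gamma_v:=\{\pm A_v^o:o\mbox{ available}\}$. Solve the following constraints, where $\lambda_3$ is a sufficiently large constant.
\begin{enumerate}[label=(C\arabic*)]
\item For flat $x,x'$, possibly equal, with packets $(\bar x,\bar y)$ and $(\bar x',\bar y')$, require $(\pi_x,\pi_{x'})\in[\Sigma]$. Here $\Sigma$ is the set of all $(\pi,\pi')$ such that
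\[\abs{d_X(t)(x_i,x_k')-d_Y(t)(y_{\pi(i)},y'_{\pi'(k)})}\leq\lambda_3L\quad\mbox{for all }i,k,t.\]
\item For pinned $v$ and flat $x$, require $(E_v,\pi_x)\in[\Sigma]$. Here $\Sigma$ is the set of all $(E,\pi)$ such that $E\in\Gamma_v$ and $\abs{b_{\pi(i)}-Ea_i}\leq\lambda_3\,\rho_v(x)$ for all $i$.
\item For pinned $u,v$ in the same component, possibly equal, require $(E_u,E_v)=(\sigma_uA_u^o,\sigma_vA_v^o)$ for some available $o$ and some $(\sigma_u,\sigma_v)\in H_{uv}$.
\end{enumerate}
This is an instance of Theorem \ref{thm:coset} for the symmetric group $\mathfrak S_4$. Indeed, if both determinants are available, then $J:=(A_v^{+})^{-1}A_v^{-}$ is a reflection, and $\Gamma_v$ is a translate of the group $\{\pm I,\pm J\}$. The parameters $(\sigma,o)$ identify this group with $\{\pm1\}^2$, which embeds in $\mathfrak S_4$. If only one determinant is available, then $\Gamma_v$ is a translate of $\{\pm I\}$. In either case (C3) is a coset constraint.

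\paragraph{Step 3.} On each component, write $E_v=\sigma_vA_v^o$; by (C3), $o$ is the same for all its pinned wheels. Apply Lemma \ref{lem:fold} and set $G_v:=A_v^oT_v$. On a component without pinned wheels, take any available $o$ and $T_v:=I$. By Lemma \ref{lem:fold} (i) and the choice of $\lambda_2$, both $T_v$ and $G_v$ are $\lambda_2$-admissible. Compute a system $F_v$ from $X$ to $Y$ witnessing this for $G_v$.

\paragraph{Step 4.} Let $R_0$ consist of the pairs $(x_i,y_{\pi_x(i)})$ of all packets and, for each wheel $v$, the pairs $(x,y)$ of $F_v$ with $x\in S(v,2W_v)$. For each $y\in Y$ not covered by $R_0$, take a covered point nearest to $y$ at time $0$, and pair $y$ with one of its partners. Return the resulting set $R$.

\medskip
Every step takes polynomial time. All matrices are rational, and testing whether two pairs are $\lambda$-good is a semialgebraic problem of constant size on each linear piece of the motion.

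\section{Details about the approximation theorems}\label{sec:details}

\subsection{Proof of Lemmas \ref{lem:wheel} and \ref{lem:true}}

\begin{proof}[Proof of Lemma \ref{lem:wheel}] Write $W:=W_v$. Choose $p_1,p_2\in S(v,3W)$ maximizing $\abs{w(p_1)-w(p_2)}$; this maximum is at least $W$. Choose $p_3\in S(v,3W)$ with $w(p_3)$ farthest from the line through $w(p_1)$ and $w(p_2)$. Since $v$ is round, this distance exceeds $W/200$. Together with (\ref{eq:growth}), this shows that $M:=M_v$ satisfies $\norm{M}=O(W)$ and $\norm{M^{-1}}=O(1/W)$.

\emph{The isometry.} For $\bar q\in Y^3$, let $N$ have columns $w(q_2)-w(q_1)$ and $w(q_3)-w(q_1)$. Let $G=G_v(\bar q)$ be a rational orthogonal matrix within $1/W$ of an orthogonal factor in the polar decomposition of $NM^{-1}$. Define $g(a):=Ga+b$, with $b$ chosen so that $g(w(p_1))=w(q_1)$.

Suppose that the pairs $(p_i,q_i)$ and $(x,y)$ form a $\lambda$-good set. By (\ref{eq:squares}) and polarization, $N^\top N-M^\top M=O_\lambda(W)$. So the singular values of $NM^{-1}$ are $1+O_\lambda(1/W)$, and $N-GM=O_\lambda(1)$. Put $a:=w(x)-w(p_1)$, $a':=w(y)-w(q_1)$ and $r:=W\rho_v(x)$. By (\ref{eq:growth}), $\abs{x-p_i}=O(r)$, and hence $\abs{a'}=O_\lambda(r)$. Polarizing again gives $N^\top a'-M^\top a=O_\lambda(r)$. Therefore $M^\top(G^\top a'-a)=O_\lambda(r)$, that is,
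\begin{equation}\label{eq:affine}
\abs{w(y)-g(w(x))}=O_\lambda(\rho_v(x)).
\end{equation}

\emph{The centers.} For $P\in\{X,Y\}$ and a unit vector $e\in\R^2$, define
\[h_P(e):=\max_{z\in P}\big(\langle e,w(z)\rangle-20\abs{s(z)-s_v}\big),\qquad c^P:=\frac1\pi\int_{S^1}h_P(e)\,e\ de.\]
Let $c_v^P$ be a rational point within distance $1$ of $c^P$. It is computable because the integrand is piecewise trigonometric with polynomially many pieces. Note that $\frac1\pi\int_{S^1}\langle e,a\rangle\, e\ de=a$ for every $a\in \R^2$. By (\ref{eq:growth}) we have $h_X(e)=\langle e,w(v)\rangle+O(W)$, so $\abs{c^X-w(v)}=O(W)$. This completes the proof of (i).

Every maximizer $z$ in the definition of $h_P(e)$ has $\abs{s(z)-s_v}=O(W)$. For $P=X$, this follows from (\ref{eq:growth}) by comparing $z$ with $v$. For $P=Y$, compare $z$ with an $R^*$-partner $y_0$ of $v$, and use that (\ref{eq:growth}) and $R^*$ give $\abs{w(z)-w(y_0)}\leq17\abs{s(z)-s_v}+O(W)$.

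Now let $\bar p\approx_\lambda\bar q$. By the extension property, each maximizer, in $X$ or in $Y$, belongs to a pair satisfying (\ref{eq:affine}) with error $O_\lambda(1)$. Hence
\[h_Y(Ge)=h_X(e)+\langle Ge,b\rangle+O_\lambda(1)\quad\mbox{for all }e.\]
Multiplying by $Ge$ and integrating yields $c^Y=g(c^X)+O_\lambda(1)$. With (\ref{eq:affine}), this proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:true}] Let $G_v^*:=G_v(\bar q)$, where $\bar q$ consists of $R^*$-partners of the triple of $v$. Lemma \ref{lem:wheel} (ii) with $\lambda=1$ gives the first inequality, and the system defined by $R^*$ shows that $G_v^*\in U_v$.

Let $u\neq v$ with $W_u\leq W_v$, and put $r:=\abs{s_u-s_v}>W_v$. On the triple of $u$ we have $\rho_u\leq4$ and $\rho_v\leq5r/W_v$. Apply the first inequality to this triple, once for $u$ and once for $v$, and take differences. We obtain $(G_u^*-G_v^*)M_u=O(r/W_v)$, whence $\norm{G_u^*-G_v^*}=O(\delta_{uv})$.
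\end{proof}

\subsection{Proof of Lemmas \ref{lem:flat}, \ref{lem:packet} and \ref{lem:pin}}

\begin{proof}[Proof of Lemma \ref{lem:flat}] Write $W:=W(x)$. If $W<W_0$, then by (\ref{eq:growth}) every $x'\approx_\lambda x$ is within $17\max(W_0,\lambda)$ of $x$, and we are done. So let $W\geq W_0$. Choose orthonormal coordinates $w=(\xi,\zeta)$ such that $\zeta$ varies by at most $W/100$ on $S(x,3W)$. In this proof, implied constants depend neither on $\lambda$ nor on $W_0$.

We will show that the possible positions of $x$ lie near two curves which are almost parallel to the $\zeta$-axis, and that neither curve carries three distant positions.

Let $p\in X$ maximize
\begin{equation}\label{eq:far}
\abs{w(p)-w(x)}-32\max\big(0,\abs{s(p)-s(x)}-W\big).
\end{equation}
The maximum is at least $W/2$. By (\ref{eq:growth}), it follows that $p\in S(x,2W)$ and that $\ell:=\abs{w(p)-w(x)}$ lies in $[W/2,32W]$.

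Let $c>0$ be a small absolute constant. Let $\Omega$ be the set of those $\omega=(x_\omega,p_\omega)\in X^2$ with $(x,p)\approx_\kappa\omega$ for some integer $1\leq\kappa\leq cW$, and let $\kappa(\omega)$ be the least such integer. Put $e_\omega:=w(p_\omega)-w(x_\omega)$. By (\ref{eq:squares}), $\abs{e_\omega}=\ell+O(\kappa(\omega))\geq W/4$. Since $x_\omega,p_\omega\in S(x,3W)$, the $\zeta$-component of $e_\omega/\abs{e_\omega}$ is at most $0.04$ in absolute value. We define the \emph{side} of $\omega$ as the sign of the $\xi$-component of $e_\omega$.

\smallskip
\emph{Claim 1. If $\omega,\omega'\in\Omega$ have the same side and $k:=\kappa(\omega)+\kappa(\omega')$, then}
\[\abs{s(x_\omega)-s(x_{\omega'})}+\abs{\xi(x_\omega)-\xi(x_{\omega'})}\leq\tfrac1{20}\abs{\zeta(x_\omega)-\zeta(x_{\omega'})}+O(k).\]
The first term is at most $k$. For the second, choose $q\in X$ with $(x_{\omega'},p_\omega)\approx_{\kappa(\omega')}(x,q)$. Then $\abs{s(q)-s(p)}\leq k$, so the maximality of $p$ in (\ref{eq:far}) gives $\abs{w(q)-w(x)}\leq\ell+32k$. By (\ref{eq:squares}),
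\[\abs{w(p_\omega)-w(x_{\omega'})}\leq\ell+O(k)\leq\abs{e_\omega}+O(k).\]
Projecting the vector on the left onto $e_\omega$, we get
\[\big\langle e_\omega/\abs{e_\omega},\,w(x_\omega)-w(x_{\omega'})\big\rangle\leq O(k).\]
The same holds with $\omega$ and $\omega'$ exchanged. As the sides agree, the $\xi$-term of the inner product is non-negative in one of these two inequalities. That inequality proves the claim.

\smallskip
\emph{Claim 2. Let $\omega,\omega',\tau,\tau'\in\Omega$ satisfy $(\omega,\omega')\approx_{2\lambda}(\tau,\tau')$ as $4$-tuples. If $\omega,\omega'$ have the same side, then so do $\tau,\tau'$.}

Indeed, $\abs{\langle e_\omega,e_{\omega'}\rangle}\geq W^2/20$ for any two elements of $\Omega$, and the inner product is positive exactly when the sides agree. By (\ref{eq:squares}) and polarization, $\langle e_\tau,e_{\tau'}\rangle=\langle e_\omega,e_{\omega'}\rangle+O(\lambda W)$. The claim follows when $W_0$ is large in terms of $\lambda$.

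\smallskip
Suppose now that five points $x'\approx_\lambda x$ are pairwise more than $A$ apart. Extend each of them to an element of $\Omega$ with $\kappa\leq\lambda$. Three of these, say $\omega_1,\omega_2,\omega_3$, have the same side. Write $z_i:=x_{\omega_i}$, indexed so that $\zeta(z_1)\leq\zeta(z_2)\leq\zeta(z_3)$.

Let $\Lambda$ be a large absolute constant. Among all $\omega\in\Omega$ having this side, choose one which maximizes
\begin{equation}\label{eq:second}
\abs{x_\omega-z_2}-\Lambda\,\kappa(\omega).
\end{equation}
Comparison with $\omega_2$ gives
\begin{equation}\label{eq:kappa}
\kappa(\omega)\leq\abs{x_\omega-z_2}/\Lambda+\lambda.
\end{equation}
Since $\abs{x_\omega-z_2}\leq34W$, we have $\kappa(\omega)+2\lambda\leq cW$ when $\Lambda$ and $W_0$ are large. By reversing $\zeta$ and exchanging $\omega_1$ with $\omega_3$ if necessary, we may assume that $\zeta(x_\omega)\geq\zeta(z_2)$.

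We have $\omega_1\approx_{2\lambda}\omega_2$, so $(\omega_1,\omega)\approx_{2\lambda}(\omega_2,\omega')$ for some $\omega'\in X^2$. Then $\omega'\in\Omega$ and $\kappa(\omega')\leq\kappa(\omega)+2\lambda$. By Claim 2, $\omega'$ has the side of $\omega_2$. Also $\abs{x_{\omega'}-z_2}\geq\abs{x_\omega-z_1}-2\lambda$. The maximality in (\ref{eq:second}) therefore implies
\begin{equation}\label{eq:upper}
\abs{x_\omega-z_1}\leq\abs{x_\omega-z_2}+O(\lambda).
\end{equation}
On the other hand, by Claim 1 and (\ref{eq:kappa}), if $\Lambda$ is large then each of the vectors $x_\omega-z_2$ and $z_2-z_1$ lies within $O(\lambda)$ of the cone $\{\abs s+\abs\xi\leq\zeta/10\}$. Any two vectors $a,b$ in this cone satisfy $\abs{a+b}\geq\abs a+\abs b/2$. Hence
\[\abs{x_\omega-z_1}\geq\abs{x_\omega-z_2}+A/2-O(\lambda).\]
For large $A$ this contradicts (\ref{eq:upper}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:packet}] Let $A\geq10\mu$ be given by Lemma \ref{lem:flat} for $\lambda=4\mu$, and put $r_j:=4^{4-j}A$. Start with $x_1:=x$. Given $x_1,\ldots,x_j$, look for a point $z\in X$ which satisfies $z\approx_\mu x_i$ for some $i$ and is farther than $r_j$ from all of $x_1,\ldots,x_j$. If there is one, set $x_{j+1}:=z$; otherwise stop.

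Since $x\approx_{(i-1)\mu}x_i$ and $r_4=A$, Lemma \ref{lem:flat} shows that we stop with $j\leq4$. The points $x_i$ are then pairwise more than $4r_j$ apart. Choose any $\bar y$ in $Y$ with $\bar x\approx_1\bar y$; one exists because of $R^*$. This gives (i).

In (ii), each $z_i$ is within $r_j$ of some $x_{\pi(i)}$, by the stopping rule. In (iii), choose $z\in X$ with $(\bar x,z)\approx_1(\bar y,z_i)$. Then $z\approx_\mu x_i$, so $z$ is within $r_j$ of some $x_{\pi(i)}$, and $z_i$ is within $r_j+1$ of $y_{\pi(i)}$. In both cases the points $z_i$ are pairwise more than $4r_j-\lambda_2>2(r_j+1)$ apart. Hence $\pi$ is injective.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pin}] Let $x$ be a flat point witnessing that $v$ is pinned, and write $W:=W(x)$. By (\ref{eq:growth}), its centered vectors have length at most $32\max(W,W_0)$. Hence $W>W_0\,\rho_v(x)\geq W_0$. In particular, $w(S(x,3W))$ lies in a strip of width $W/100$.

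Choose $p,p'\in S(x,W)$ such that $e:=w(p)-w(p')$ has length at least $W$. At both points, $\rho_v\leq\rho_v(x)+W/W_v\leq2W/W_0$. Let $q,q'$ be partners of $p,p'$ in a system witnessing the admissibility of $T$. Then $q,q'\in S(x,3W)$ and
\[\abs{w(q)-w(q')-Te}\leq4\lambda_2W/W_0\leq W/100.\]
So the components of $e$ and $Te$ across the strip are at most $0.01\abs e$ and $0.02\abs e$, respectively. This proves the first assertion.

Now let $x$ be any flat point, and put $\rho:=\rho_v(x)$. The same system relates $\bar x$ to a tuple $\bar z$ with $w_v(z_i)=Tw_v(x_i)+O(\rho)$. Applying Lemma \ref{lem:packet} (ii) and subtracting averages, we find a permutation $\pi$ with $Ta_i=a_{\pi(i)}+O(\rho)$. Since $j\leq4$, the permutation $\pi^{12}$ is the identity. Thus $T^{12}a_i=a_i+O(\rho)$, and
\[\abs{Ta_i-\sgn(T)a_i}=2\abs{a_i}\abs{\sin(\theta/2)}\leq2\abs{a_i}\abs{\sin6\theta}=\abs{T^{12}a_i-a_i}=O(\rho).\qedhere\]
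\end{proof}

\subsection{Proof of Lemmas \ref{lem:spanner} and \ref{lem:fold}}

\begin{proof}[Proof of Lemma \ref{lem:spanner}] Order the wheels by $s$. For a wheel $u$, let $u^\uparrow$ minimize $\delta_{uz}$ among the wheels $z$ with $W_z>W_u$. Let $u^+$ be the next wheel to the right of $u$ with the same value of $W$. Either of these may fail to exist. Draw the edge $u\to u^\uparrow$. Also draw the edge $u\to u^+$, unless $u^\uparrow$ exists and $\delta_{uu^\uparrow}<\delta_{uu^+}$. Every edge $u\to v$ then satisfies
\begin{equation}\label{eq:edge}
W_u\leq W_v,\quad\mbox{and}\quad\delta_{uv}\leq\delta_{uz}\ \mbox{ whenever }W_z>W_u.
\end{equation}

\emph{No two edges cross.} If $z$ lies strictly between the ends of an edge $u\to v$, then $W_z<W_v$. Otherwise, either $W_z>W_u$ and $\delta_{uz}<\delta_{uv}$, contradicting (\ref{eq:edge}), or $W_z=W_u=W_v$, contradicting $v=u^+$.

Suppose that the four distinct ends of the edges $u\to v$ and $u'\to v'$ alternate in the order, and that $W_v\leq W_{v'}$. Then $v'$ is not between $u$ and $v$. So $u'$ is, and $W_{u'}<W_v$. One of $u,v$ lies between $u'$ and $v'$, so $W_u<W_{v'}$. By (\ref{eq:edge}), $\delta_{uv}\delta_{u'v'}\leq\delta_{uv'}\delta_{u'v}$. This contradicts Ptolemy's identity for four points on a line, which gives
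\[\delta_{uv}\delta_{u'v'}=\delta_{uv'}\delta_{u'v}+\delta_{uu'}\delta_{vv'}.\]
Hence the underlying undirected graph is outerplanar.

\emph{The stretch.} Let $d$ be the path metric of this graph. We show, by downward induction on $\min(W_u,W_v)$, that $d(u,v)\leq\frac32\delta_{uv}$ if $W_u\neq W_v$, and $d(u,v)\leq4\delta_{uv}$ if $W_u=W_v$.

First let $W_u<W_v$, and put $p:=u^\uparrow$. Then $\delta_{up}\leq\delta_{uv}$. Since the scales are powers of $16$,
\[\delta_{pv}\leq\frac{W_u}{W_v}\delta_{up}+\frac{W_u}{W_p}\delta_{uv}\leq\frac18\delta_{uv}.\]
By induction, $d(u,v)\leq\delta_{up}+4\delta_{pv}\leq\frac32\delta_{uv}$.

Next let $W_u=W_v$. Along wheels of equal scale $\delta$ is additive, so we may assume that $v=u^+$. If $u\to v$ is not an edge, then $p:=u^\uparrow$ has $\delta_{up}<\delta_{uv}$, and $\delta_{vp}\leq\delta_{up}+\delta_{uv}/16\leq2\delta_{uv}$. By the first case, $d(u,v)\leq\delta_{up}+\frac32\delta_{vp}\leq4\delta_{uv}$.
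\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fold}] We may assume that $\mathcal C$ has a pinned wheel. Every element of $H_{uv}$ is a product of at most two of its generators. By Lemma \ref{lem:pin}, the sign of a product of two twists at a pinned wheel is the product of their signs. So for all pinned $u,v$ we can find a pointwise product $\psi_{uv}$ of at most two twists, with sign $\sigma_u$ at $u$ and sign $\sigma_v$ at $v$.

For a rotation $T$, let $\angle T\in[0,\pi]$ be its unsigned angle. For $z\in\mathcal C$ define
\[\theta(z):=\max_u\min_v\ \angle\psi_{uv}(z),\qquad T_z:=\Rot(\theta(z)),\]
where $u,v$ range over the pinned wheels of $\mathcal C$. Then $T_z=\psi_{uv}(z)^{\pm1}$ for some $u,v$, which is (i).

Along an edge of length $\delta$, a twist changes by at most $2\lambda_1\delta$ in norm. So each function $\angle\psi_{uv}$ changes by $O(\delta)$. Maxima and minima preserve this bound, which gives (ii).

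Finally, let $z$ be pinned. By Lemma \ref{lem:pin}, $\angle\psi_{uv}(z)$ is within $0.04$ of $0$ or of $\pi$, according to its sign. If $\sigma_z=1$, the choice $v=z$ shows that $\theta(z)<0.04$. If $\sigma_z=-1$, the choice $u=z$ shows that $\theta(z)>\pi-0.04$. This proves (iii).
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}\label{sec:correct}

Coherence has not been used so far. Through $R^*$, it passes to $Y(\cdot)$ in the form
\begin{equation}\label{eq:Ycoherent}
d_Y(t)(y,y')\leq L\,(\abs{y-y'}+2).
\end{equation}
The next lemma converts an estimate on positions at time $0$ into an estimate on distances at all times.

\begin{lemma}\label{lem:transfer} Let $G$ be $\lambda_2$-admissible at $v$ from $X$ to $Y$, as witnessed by $F$, and let $(x,y)$ be a pair of $F$ with $x\in S(v,2W_v)$. Suppose that $x'\in X$ and $y'\in Y$ satisfy $x'\approx_{O(1)}y'$ and
\begin{equation}\label{eq:hyp}
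\abs{w_v(y')-Gw_v(x')}=O(\rho_v(x')).
\end{equation}
Then $\abs{d_X(t)(x,x')-d_Y(t)(y,y')}=O(L^3)$ for all $t\in\R$.
\end{lemma}

\begin{proof} Fix $t$. Write $d:=d_X(t)$, $W:=W_v$ and $\rho:=\rho_v(x')$. Extend $(x,y)$ in $F$ by a pair $(x'',y')$. Then $x'\approx_{O(1)}x''$, and (\ref{eq:hyp}) gives $\abs{x'-x''}=O(\rho)$. For $z\in X$ put
\[\Delta(z):=d(z,x')-d(z,x''),\qquad B(z):=d(z,x')+d(z,x'').\]
It suffices to show that $\abs{\Delta(x)}=O(L^3)$. If $\rho\leq6$, this follows from $\abs{\Delta(x)}\leq d(x',x'')=O(L\rho)$. So let $\rho>6$. Then $\abs{x-x'}\geq\rho W/2$, and hence $B(x)\geq\rho W/(2L)$.

The product $\Delta B$ is a difference of squared Euclidean distances. It is therefore an affine function of the position at time $t$, with Lipschitz constant $2d(x',x'')$. Moreover $\abs\Delta\leq d(x',x'')$, and $B$ is $2$-Lipschitz. From the identity
\[\big(\Delta(x)-\Delta(p)\big)B(x)=(\Delta B)(x)-(\Delta B)(p)+\Delta(p)\big(B(p)-B(x)\big)\]
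we obtain, for every $p\in S(v,W)$,
\begin{equation}\label{eq:four}
\abs{\Delta(x)-\Delta(p)}\leq\frac{4\,d(x',x'')\,d(x,p)}{B(x)}=O\left(\frac{L\rho\cdot LW}{\rho W/L}\right)=O(L^3).
\end{equation}

Now let $\Phi(z):=\min_{p\in X}\big(d(z,p)+18L\abs{s(p)-s_v}\big)$. Comparing a minimizer $p$ with $v$ and using (\ref{eq:growth}), we get
\[18L\abs{s(p)-s_v}\leq d(p,v)\leq17L\max(W,\abs{s(p)-s_v}).\]
So every minimizer lies in $S(v,W)$. Extending $x'\approx_{O(1)}x''$ by a minimizer on either side shows that $\abs{\Phi(x')-\Phi(x'')}=O(L)$. A minimizer $p'$ for $x'$ and a minimizer $p''$ for $x''$ satisfy
\[\Delta(p')\leq\Phi(x')-\Phi(x'')\leq\Delta(p'').\]
Applying (\ref{eq:four}) to $p'$ and to $p''$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}] We show that the algorithm of Section \ref{sec:steps} succeeds.

\emph{The constraints of Step 2 have a solution.} For flat $x$, choose $R^*$-partners $\bar z$ of $\bar x$, and let $\pi_x^*$ be the permutation from Lemma \ref{lem:packet} (iii). By (\ref{eq:Ycoherent}), these permutations satisfy (C1) when $\lambda_3$ is large.

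By Lemma \ref{lem:true}, $(G_v^*)$ is a section over each component. Write $G_v^*=A_v^o\varphi(v)$, and for pinned $v$ set $E_v^*:=\sgn(\varphi(v))A_v^o$. Then (C3) holds. By Lemma \ref{lem:true} and subtraction of averages, $b_{\pi_x^*(i)}=G_v^*a_i+O(\rho_v(x))$. By Lemma \ref{lem:pin}, $G_v^*a_i=E_v^*a_i+O(\rho_v(x))$. So (C2) holds when $\lambda_3$ is large.

\smallskip
\emph{Properties of an arbitrary solution.} If $\alpha,\beta,\gamma$ satisfy the inequalities in (C1) or in (C2), each with some tolerance, then $\alpha\beta^{-1}\gamma$ satisfies them with the sum of the three tolerances. The cosets involved have at most $24^2$ elements. Hence the solution found in Step 2 satisfies the inequalities in (C1) with tolerance $O(L)$, and those in (C2) with tolerance $O(\rho_v(x))$.

It follows that, for every wheel $v$ and every flat $x$,
\begin{equation}\label{eq:wp}
\abs{b_{\pi_x(i)}-G_va_i}=O(\rho_v(x)).
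\end{equation}
Indeed, if $v$ is pinned, then $G_va_i=E_va_i+O(\rho_v(x))$ by Lemmas \ref{lem:pin} and \ref{lem:fold} (iii). If $v$ is not pinned, then all $a_i$ are $O(\rho_v(x))$, and so are all $b_i$ by Lemma \ref{lem:packet} (i).

Moreover, for all wheels $u,v$,
\begin{equation}\label{eq:ww}
\norm{G_u-G_v}=O(\delta_{uv}).
\end{equation}
On the edges inside a component this follows from Lemma \ref{lem:fold} (ii). On the deleted edges it holds because $2\leq\lambda_1\delta_{uv}$. Lemma \ref{lem:spanner} extends it to all pairs.

\smallskip
\emph{The distortion of $R_0$ is $O(L^3)$.} Two pairs coming from packets are handled by (C1), and two pairs from the same $F_v$ by Lemma \ref{lem:transfer}. In the two remaining cases we verify the hypotheses of Lemma \ref{lem:transfer} with $G=G_v$.

Suppose that one pair comes from a wheel $v$ and the other is $(x_i,y_{\pi_x(i)})$. Then $x_i\approx_{6\mu}x_{\pi_x(i)}\approx_1y_{\pi_x(i)}$. The system $F_v$ relates $\bar x$ to a tuple $\bar z$ with $w_v(z_k)=G_vw_v(x_k)+O(\rho_v(x))$ for all $k$. By Lemma \ref{lem:packet} (iii), the averages of $\bar z$ and of $\bar y$ differ by $O(1)$. So $G_v$ maps the average of the $w_v(x_k)$ to that of the $w_v(y_k)$, up to $O(\rho_v(x))$. Adding (\ref{eq:wp}) gives (\ref{eq:hyp}).

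Suppose that the pairs come from distinct wheels $v$ and $u$, named so that $W_u\leq W_v$. Let $(x',y')$ be the pair coming from $u$, and put $r:=\abs{s_u-s_v}$. Then $\rho_v(x')\geq\max(1,r/W_v-1)\geq r/(2W_v)$. The system $F_v$ relates the triple $\bar p$ of $u$ to some $\bar q$. Consider the affine maps
\[g(a):=c_v^Y+G_v(a-c_v^X),\qquad\tilde g(a):=c_u^Y+G_u(\bar q)(a-c_u^X).\]
Both send each $w(p_i)$ to $w(q_i)$ up to $O(r/W_v)$: the first by admissibility, and the second by Lemma \ref{lem:wheel} (ii). By Lemma \ref{lem:wheel} (i), $c_u^X$ is an affine combination of the $w(p_i)$ with bounded coefficients. Hence $\abs{c_u^Y-g(c_u^X)}=O(r/W_v)$. Using (\ref{eq:ww}),
\[w(y')-g(w(x'))=\big(c_u^Y-g(c_u^X)\big)+(G_u-G_v)\,w_u(x')+O(1)=O(r/W_v).\]
This is (\ref{eq:hyp}).

\smallskip
\emph{The set $R$ is a correspondence of distortion $O(L^3)$.} Every flat point is covered in $R_0$ by its own packet, and every round point by a wheel. Let $y\in Y$, and let $x$ be an $R^*$-partner of $y$. If $x$ is flat, then by Lemma \ref{lem:packet} (iii), $y$ is within $O(1)$ of a point of $\bar y$, and all points of $\bar y$ are covered. If $x$ is round, then $x\in S(v,W_v)$ for some wheel $v$. Every partner of $y$ in $F_v$ then lies in $S(v,2W_v)$, so $y$ itself is covered. By (\ref{eq:Ycoherent}), the pairs added in Step 4 increase the distortion by $O(L)$.
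\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:reduction}

\begin{proof} Let $a,b\in X$ realize the diameter $D$ of $X$ at time $0$. Suppose that $R^*$ is a correspondence with $\dis(R^*)\leq\eps$, where $\eps>0$, and that $(a,a'),(b,b')\in R^*$. Put the origins of the two coordinate systems at $a$ and $a'$.

If $D<4\eps$, then $\abs{s(x)-s(y)}\leq9\eps$ on $R^*$ for any choice of axes. If $D\geq4\eps$, direct the $s$-axes towards $b$ and $b'$. Then
\[s(x)=\frac{\abs{x-a}^2-\abs{x-b}^2+\abs{a-b}^2}{2\abs{a-b}},\]
and likewise in $Y$. When we pass from $x$ to a partner $y$, each of the three distances changes by at most $\eps$. The first two stay below $D+\eps$ and the third stays above $D-\eps$, so all partial derivatives of this expression are at most $2$ in absolute value. Thus $\abs{s(x)-s(y)}\leq6\eps$.

Rational orthogonal matrices are dense, so we can compute rational coordinate systems in which $\abs{s(x)-s(y)}\leq10\eps$ on $R^*$. After dividing all lengths by $10\eps$, the correspondence $R^*$ is $1$-good. Proposition \ref{prop:main} then returns a correspondence of distortion $O(L^3\eps)$ in the original units.

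It remains to guess $\eps$, $a'$ and $b'$. The distortion of any correspondence is an algebraic number of bounded degree and polynomial bit size. So for some $N$ polynomial in the input length, all positive distortions lie in $[2^{-N},2^N]$. Run the above procedure for all $a',b'\in Y$, and for all powers of two $\eps$ from $2^N$ down to a value at which the bound $O(L^3\eps)$ is less than $2^{-N}$. Abandon any run in which a step cannot be carried out, and return the best correspondence found. If $\dghdyn>0$, then one of the values $\eps$ lies in $[\dghdyn,2\,\dghdyn]$. If $\dghdyn=0$, then the smallest $\eps$ yields distortion zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hard}}

We use the hardness of Label Cover \cite{ALMSS,Raz}: for every $\delta>0$ there is a finite set $K$ with the following property. Given a bipartite graph with a map $f_e:K\to K$ on each edge $e=(u,v)$, it is NP-hard to distinguish whether some labeling $\ell$ of the vertices by $K$ satisfies $f_e(\ell(u))=\ell(v)$ on all edges, or every labeling does so on less than a $\delta$ fraction of the edges.

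\begin{proof}[Proof of Theorem \ref{thm:hard}] Fix an integer $g\geq3$, and put $\delta:=g^{-2}$ and $M:=g+1$. Consider an instance with edges $e_1,\ldots,e_m$, $m\geq2$, and no isolated vertices. For $\alpha\in\mathbf F_2^K$, let $\abs\alpha$ be its Hamming weight, and define $f_e\alpha\in\mathbf F_2^K$ by $(f_e\alpha)_k:=\sum_{f_e(i)=k}\alpha_i$. Let
\[X:=\{*\}\cup\{(e,\alpha):\abs\alpha\mbox{ is even}\},\qquad Y:=\{*\}\cup\{(e,\alpha):\abs\alpha\mbox{ is odd}\}.\]
We define several \emph{frames}, that is, placements of both sets in $\R$. In all of them $*$ is at $0$.
\begin{itemize}
\item In the \emph{edge frame}, $(e_i,\alpha)$ is at $M(i+1)$.
\item In the \emph{weight frame}, $(e,\alpha)$ is at $\abs\alpha$.
\item For each vertex $z$ and each $k\in K$ there is a frame $(z,k)$. In it, the point $(e,\alpha)$ with $e=(u,v)$ is at $M(-1)^{\alpha_k}$ if $z=u$, at $M(-1)^{(f_e\alpha)_k}$ if $z=v$, and at $0$ otherwise.
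\end{itemize}
Both clouds visit the frames in the same order and at the same times. Between frames they contract linearly to $0$ and expand again, slowly enough to be $1$-Lipschitz. The distortion of a correspondence is then its largest distortion in a frame.

Suppose that $\ell$ satisfies all edges. Match $*$ with $*$. For $e=(u,v)$, match $(e,\alpha)$ with the point obtained by flipping the coordinate $\ell(u)$ of $\alpha$. This bijection is the reflection of $\R$ in the frames $(z,\ell(z))$, has distortion at most $2$ in the weight frame, and is the identity in all other frames. So $\dghdyn\leq2$.

Conversely, let $\dis(R)\leq g$. In every frame other than the weight frame, all distances are multiples of $M$, so $R$ preserves them exactly. The set $\{0,2M,\ldots,(m+1)M\}$ has no non-trivial isometry. Hence $R$ matches $*$ only with $*$, and it preserves the edge $e$ of every other point. In the frame $(z,k)$, it must then act as multiplication by a sign $(-1)^{\beta_{z,k}}$. This defines $\beta_z\in\mathbf F_2^K$ for each vertex $z$.

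For $e=(u,v)$, let $(e,\alpha)$ be a partner of $(e,0)$. Then $\alpha=\beta_u$ and $f_e\alpha=\beta_v$, and the weight frame gives $\abs\alpha\leq g$. So every $\beta_z$ has odd weight at most $g$, and each element of the support of $\beta_v$ has an $f_e$-preimage in the support of $\beta_u$. Choose the labels $\ell(z)$ independently and uniformly from these supports. Each edge is satisfied with probability at least $g^{-2}=\delta$.

It is therefore NP-hard to distinguish $\dghdyn\leq2$ from $\dghdyn>g$. Since $g$ is arbitrary, the theorem follows for $\dghdyn$, and by (\ref{eq:compare}) for $\ddyn$. The convention in \cite{KM} that all points be distinct at some time can be met by adding distinct constants from $[0,\frac14]$ to the trajectories. This changes distortions by at most $\frac12$.
\end{proof}

\section{Discussion}

For point clouds in three-dimensional space, static or coherently moving, the distances that govern the stability of persistent homology can themselves be estimated within a constant factor in polynomial time. For unrestricted motion this is impossible unless $\mathrm P=\mathrm{NP}$. In that setting no stable comparison of DMSs that runs in polynomial time, topological or otherwise, can be tight up to a constant.

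We have not optimized the constant $C$ or the exponent of the running time, and both are too large for practical use. The argument is specific to dimension at most three, since Lemmas \ref{lem:flat}, \ref{lem:pin} and \ref{lem:fold} use that the space transverse to the axis is a plane. Finally, the algorithm compares two clouds directly. We do not know whether the same guarantee can be obtained from an invariant that is computed separately for each cloud and then compared in a norm.

\end{document}
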